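# A short proof that the binomial-exhaustive policy is asymptotically optimal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu, Dong and Perry showed that a binomial-exhaustive policy asymptotically minimizes the long-run holding cost of a polling system with large switchover times. We give a short, self-contained proof. The main observation is that, after a linear change of coordinates, the minimum of two fluid paths is a fluid path. A recurrent path can therefore be closed into a periodic one by a single formula. The resulting lower bound is pathwise and needs no Markov structure. We also show that a hypothesis left implicit in the original statement cannot be omitted.

## 1. The theorem and its background

### The model

We use the model of [1]. There are $K$ queues. Queue $k$ has a Poisson arrival process $A_k$ of rate $\lambda_k>0$. Its service times are i.i.d. with mean $1/\mu_k$ and renewal counting process $S_k$. Put $\rho_k=\lambda_k/\mu_k$ and assume $\rho=\sum_k\rho_k<1$.

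One server repeatedly follows a table $p(1),\dots,p(I)$ in which every queue appears. One pass through the table is a *cycle*. In system $n$, the switchovers after stage $i$ are i.i.d. copies of $V_i^n$, where
$$\mathbb E V_i^n=ns_i,\qquad V_i^n/n\to s_i\ \text{in probability},\qquad s:=\sum_i s_i>0 .$$
Arrivals, services and switchovers are independent.

We scale time and queue lengths by $n$ throughout, and often omit the index $n$. Thus
$$Q_k(t)=Q_k(0)+A_k(nt)/n-S_k(nB_k(t))/n, \tag{1}$$
where $B_k(t)$ is the time spent working on queue $k$ during $[0,t]$. For a continuous $\psi:\mathbb R_+^K\to\mathbb R_+$, the average cost is
$$C^n(t)=\frac1t\int_0^t\psi(Q^n(u))\,du .$$

A *policy* is any rule for ending visits that respects one constraint. The server works throughout a visit and leaves at the latest when it empties the queue. If it finds the queue empty, it may first wait, at most until the next arrival there. Every admissible control of [1] is a policy.

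The *binomial-exhaustive policy* with parameters $(L,r)$, $r\in[0,1]^{IL}$, follows the $L$-fold table, whose cycles are called *server cycles*. On finding $N$ customers at stage $i$, it serves until the queue has dropped by an independent $\mathrm{Bin}(N,r_i)$ number.

Let $W(x)=\sum_k x_k/\mu_k$ be the workload, and let $X_m^n$ be the state at the start of cycle $m\ge0$. A sequence of policies is *tight* if, for some fixed $L$, almost surely
$$\lim_{R\to\infty}\limsup_{n\to\infty}\limsup_{N\to\infty}\frac1N\,\#\{m<N: W(X^n_{mL})>R\}=0 .$$
By the ergodic theorem, this holds if the sequences $(X^n_{mL})_m$ are positive recurrent Markov chains whose stationary laws are tight.

### The fluid problem

A *fluid cycle* $(x,b)\in\mathbb R_+^K\times\mathbb R_+^I$ starts at $x$. For $i=1,\dots,I$, it works on queue $p(i)$ for time $b_i$ and then switches for time $s_i$. Queue $k$ has slope $\lambda_k-\mu_k$ while served and $\lambda_k$ otherwise. The trajectory $q$ must stay nonnegative.

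The length $T=s+\sum_i b_i$ and the end state $x'$ satisfy
$$W(x')=W(x)+s-(1-\rho)T. \tag{2}$$
Hence the fluid cycles with $W(x)\le R$ form a compact set. The cycle cost $G(x,b)=\int_0^T\psi(q(u))\,du$ is continuous in $(x,b)$.

A *fluid path* is a sequence of fluid cycles, each starting where the previous one ends. A finite path is *closed* if it ends where it starts. By (2), a closed path of $N$ cycles lasts $N\tau$, where $\tau=s/(1-\rho)$. Closed paths exist: start high enough and give queue $k$ time $\rho_k\tau$ in one cycle. Define
$$\gamma_*=\inf_{\text{closed paths}}\frac{\text{total cost}}{\text{number of cycles}},\qquad c_*=\frac{\gamma_*}{\tau}.$$
This $c_*$ is the value of the fluid control problem of [1] (see Section 6).

A closed path of $L$ cycles has *parameters* $(L,r)$, where $r_i$ is the fraction by which visit $i$ reduces its queue ($r_i=0$ if the queue is empty). The optimal parameters $(L_*,r_*)$ of [1] are those of a closed path attaining $c_*$.

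### Statement

**Theorem.**

**(i)** *Take any sequence of policies. If $\psi(x)\to\infty$ as $|x|\to\infty$, or if the sequence is tight, then*
$$\liminf_{n\to\infty}\liminf_{t\to\infty}C^n(t)\ge c_*\quad\text{a.s.}$$

**(ii)** *Let a closed path have parameters $(L,r)$ and time-average cost $c$. Under the binomial-exhaustive policy $(L,r)$, the state at the start of a server cycle has a unique stationary law. If the costs of a stationary server cycle are uniformly integrable in $n$, then*
$$\lim_{n\to\infty}\lim_{t\to\infty}C^n(t)=c\quad\text{a.s.}$$

Taking $(L,r)=(L_*,r_*)$ gives the main theorem of [1], Theorem 1 there.

The hypothesis in (i) is not printed in that theorem. However, the proof in [1, §7.1] begins by restricting to policies with tight stationary laws, on the ground that no others can be optimal. Part (i) covers that case for every $\psi$, and covers all policies when large queues are expensive. If both alternatives are dropped, the printed statement is false. Section 6 gives a counterexample.

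### Previous work and what is new

The only earlier proof I know is that of Hu, Dong and Perry [1].

- Their lower bound takes process-level weak limits of stationary systems and studies returns to a small ball. It proves convergence and uniform integrability of the return times. It then adjusts the busy times of a nearly closed path and estimates the resulting displacement.
- Their upper bound uses a hybrid dynamical system, Perron–Frobenius theory and an interchange of limits. It imports a contraction lemma from [3], ergodicity from [4], and a moment identity from the companion paper [2].

Earlier, Matveev, Feoktistova and Bolshakova [3] proved that proportional-reduction rules are nearly optimal in the deterministic model, for a maximal work-in-progress criterion.

The main new ingredient here is the closing argument of Section 3. Together with a choice of starting cycle borrowed from Pliss's lemma [5], it proves the lower bound without stationary laws, weak convergence or return-time estimates. The upper bound keeps the workload-contraction idea of [1], but reduces it to one $L^1$ inequality.

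The proof uses only laws of large numbers, the mean of an $M/G/1$ busy period, Foster's criterion and the regenerative ergodic theorem, all in [6]. It also gives more than [1]: competing policies may depend on the past or the future, and $\psi$ need not be monotone.

## 2. Stochastic cycles are nearly fluid

Let cycle $m$ occupy $[U_m,U_{m+1}]$, with $U_0=0$. Write $T_m$ for its length and $G_m=\int_{U_m}^{U_{m+1}}\psi(Q(u))\,du$ for its cost. Almost surely every cycle ends, because $\lambda_k<\mu_k$, and $U_m\to\infty$, because $s>0$.

The *error* $\Delta_m$ of the cycle is the sum of the following quantities:

- for each $k$, the oscillations (supremum minus infimum) over the cycle of $A_k(nt)/n-\lambda_kt$ and of $S_k(nB_k(t))/n-\mu_kB_k(t)$;
- for each of its switchovers, the deviation $|V_i^n/n-s_i|$.

Constants in $O(\cdot)$ depend only on the table and on the $\lambda_k,\mu_k,s_i$.

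A wait at queue $k$ has no arrival to $k$ in its interior, so it lasts at most $\Delta_m/\lambda_k$. The server therefore works for time $T_m-s+O(\Delta_m)$ in the cycle, and (1) gives
$$W(X_{m+1})=W(X_m)+s-(1-\rho)T_m+O(\Delta_m). \tag{3}$$

**Lemma 1.** *Take any sequence of realized cycles with bounded starting states and errors tending to $0$. Their working times are bounded. Along any subsequence where the starting states and working times converge to $(x,b)$, this limit is a fluid cycle, the end states converge to its end state, and the costs converge to $G(x,b)$.*

*Proof.* The lengths are bounded by (3). Along the subsequence, the waits tend to $0$ and the switchovers to the $s_i$, so the endpoints of all phases converge. By (1), the trajectories, held constant after the cycle ends, converge uniformly to the one defined by $(x,b)$. That trajectory is therefore nonnegative. The costs converge because $\psi$ is uniformly continuous on bounded sets. ∎

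**Lemma 2.** *There are constants $0<\delta_n\to0$ such that, for all large $n$ and under any policy, almost surely*
$$\limsup_{N\to\infty}\frac1N\sum_{m<N}\Delta_m\le\delta_n,\qquad \limsup_{N\to\infty}\frac{U_N}{N}\le\tau+\delta_n .$$

*Proof.* Let $P$ be one of the renewal processes $A_k,S_k$, and let $\nu$ be its rate. Group its inter-renewal times into blocks of $H=\lceil\sqrt n\,\rceil$, with block sums $Y_1,Y_2,\dots$. Let $\tilde P$ interpolate linearly between the points $(Y_1+\dots+Y_j,\ jH)$, $j\ge0$.

Then $|P-\tilde P|\le H$, and $\tilde P(u)-\nu u$ has total variation $|H-\nu Y_j|$ on block $j$. By the strong law, its variation on $[0,t]$ is $(\eta_H+o(1))t$ as $t\to\infty$, where
$$\eta_H=\nu\,\mathbb E|1-\nu Y_1/H|.$$
The $L^1$ law of large numbers gives $\eta_H\to0$. The oscillations of $P(u)-\nu u$ over *any* $N$ non-overlapping subintervals of $[0,t]$ thus sum to at most $2HN+(\eta_H+o(1))t$.

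Apply this with $t=nU_N$ and divide by $n$. For the switchovers, use the strong law and
$$\mathbb E|V_i^n/n-s_i|=2\,\mathbb E(s_i-V_i^n/n)^+\to0 .$$
We obtain constants $\varepsilon_n\to0$ such that, almost surely,
$$\sum_{m<N}\Delta_m\le\varepsilon_n(N+U_N)\quad\text{for all large }N.$$
Summing (3) and using $W(X_N)\ge0$ now gives
$$(1-\rho)U_N\le W(X_0)+sN+O(\varepsilon_n)(N+U_N).$$
This yields the second claim, and then the first. ∎

## 3. Closing a fluid path

**Lemma 3.** *Let $(x_m,b_m)_{m\ge0}$ be an infinite fluid path with $\liminf_m W(x_m)<\infty$. Then*
$$\limsup_{N\to\infty}\frac1N\sum_{m<N}G(x_m,b_m)\ge\gamma_* .$$

*Proof.* **New coordinates.** Put
$$z_k=W(x)+(1-\rho)\,x_k/\lambda_k .$$
Then $\sum_l\rho_lz_l=W(x)$. So this linear map is invertible, and $x\ge0$ exactly when $z$ lies in the convex cone
$$\mathcal C=\Big\{z:\ z_k\ge\sum_l\rho_lz_l\ \text{ for all }k\Big\}\subset\mathbb R_+^K .$$
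The cone is closed under coordinatewise minima and contains the box $[\rho,1]^K$.

During a switchover, $W$ has slope $\rho$, so every $z_k$ has slope $1$. While queue $k$ is served, $W$ has slope $\rho-1$, so $z_k$ falls at a constant rate and *the other coordinates do not move*.

Extend $p(j)$ and $s_j$ periodically, and let $z^j$ be the state after $j$ stages. Fluid paths are then exactly the sequences in $\mathcal C$ that obey the following rule.

> At stage $j$, lower coordinate $p(j)$ by any amount, possibly zero, that keeps the point in $\mathcal C$. Then add $s_j$ to every coordinate.

It follows that **the coordinatewise minimum of two fluid paths is a fluid path**.

**Starting high.** Write $\mathbf 1=(1,\dots,1)$. By hypothesis, there is an $M$ with $z^{NI}\le(M-1)\mathbf 1$ for infinitely many $N$. We may assume, without changing the upper limit in the lemma, that
$$z^0\ge M\mathbf 1\ge z^{NI}\quad\text{for infinitely many }N. \tag{4}$$

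If $W(x_m)$ is unbounded, start the path at a cycle with $W(x_m)\ge M$. This gives (4), since $z_k\ge W(x)$.

If $W(x_m)$ is bounded, replace $z^j$ by $z^j+h^j$. Here $h^0=M\mathbf 1$, and in each cycle the first visit to queue $k$ multiplies $h_k$ by $\rho$. During cycle $m$ we have $h^j\in M\rho^m[\rho,1]^K\subset\mathcal C$, so $z+h$ obeys the rule. It satisfies (4) because $h^j\to0$. The change in the cost of cycle $m$ tends to $0$, because $G$ is uniformly continuous on compact sets.

**Closing.** Fix an index $N_0$ as in (4) with $N_0s\ge M$. For any larger index $N$ as in (4), put
$$y^j=\min\big(z^j,\ z^{NI}+(s_1+\dots+s_j)\mathbf 1\big).$$
The second argument is the path that starts at $z^{NI}$ and never serves. So $y$ is a fluid path, and $y^0=z^{NI}$ by (4).

At $j=N_0I$, the second argument is at least $M\mathbf 1\ge z^j$. It stays above $z^j$ afterwards, since it is never lowered. Hence $y^j=z^j$ for $j\ge N_0I$. In particular $y^{NI}=y^0$, so the first $N$ cycles of $y$ form a closed path.

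By (2), the first $N_0$ cycles of $y$ start with workload at most $M+N_0s$. Their total cost is therefore at most a constant $D$ independent of $N$. Thus
$$N\gamma_*\le D+\sum_{m<N}G(x_m,b_m).$$
Divide by $N$ and let $N\to\infty$ along the indices in (4). ∎

## 4. Proof of the lower bound (i)

Replacing the table by its $L$-fold repetition does not change $c_*$, because a closed path can be repeated $L$ times. So in the tight case we may take $L=1$.

Fix an outcome on which Lemma 2 holds for all large $n$ and, in the tight case, the tightness condition holds. The rest of the argument is deterministic. We claim that, for every $R$,
$$\liminf_{n\to\infty}\liminf_{N\to\infty}\frac1N\sum_{m<N}\Big(G^n_m+\gamma_*1_{\{W(X^n_m)>R\}}\Big)\ge\gamma_* . \tag{5}$$

Suppose the left side is less than some $\gamma\in(0,\gamma_*)$. Put
$$f_m^n=G_m^n+\gamma_*1_{\{W(X^n_m)>R\}}+\Delta^n_m/\sqrt{\delta_n}\ \ge 0 .$$
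By Lemma 2, the last term adds at most $\sqrt{\delta_n}$ to the long-run average. So for infinitely many $n$, the sums $\sigma_N=\sum_{m<N}(f^n_m-\gamma)$ are unbounded below.

For such an $n$, choose $N$ with $\sigma_N\le-n\gamma$, and let $u=u_n$ maximize $\sigma_u$ over $0\le u\le N$. Since $\sigma_u\ge\sigma_0=0$ and each increment is at least $-\gamma$, we have $N-u\ge n$. By maximality,
$$f^n_u+\dots+f^n_{u+\ell-1}\le\gamma\ell\qquad(1\le\ell\le n). \tag{6}$$

The case $\ell=1$ forces $W(X^n_u)\le R$, because $\gamma<\gamma_*$. Also, for each fixed $m$,
$$\Delta^n_{u+m}\le\gamma(m+1)\sqrt{\delta_n}\to0 .$$
Apply Lemma 1 to cycles $u,u+1,\dots$ in turn and take a diagonal subsequence. The limit is an infinite fluid path $(x_m,b_m)$. The indicator is lower semicontinuous, so (6) gives
$$\sum_{m<\ell}\Big(G(x_m,b_m)+\gamma_*1_{\{W(x_m)>R\}}\Big)\le\gamma\ell\qquad\text{for all }\ell .$$
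Since $\gamma<\gamma_*$, this path has $W(x_m)\le R$ infinitely often. Its average cost per cycle is at most $\gamma$, which contradicts Lemma 3. This proves (5).

We now remove the indicator from (5). For tight policies, let $R\to\infty$.

Suppose instead that $\psi(x)\to\infty$. If $\Delta_m$ is below a small constant, cycle $m$ lasts at least $s/2$, and in its first $s/2$ time units the workload falls by at most $s$. If also $W(X_m)>R$, then
$$G_m\ge g(R):=\tfrac s2\inf\{\psi(x):W(x)\ge R-s\}.$$
So for large $R$, every cycle satisfies
$$1_{\{W(X_m)>R\}}\le G_m/g(R)+O(\Delta_m).$$
Insert this in (5), use Lemma 2, and let $R\to\infty$, so that $g(R)\to\infty$.

In both cases,
$$\liminf_{n\to\infty}\liminf_{N\to\infty}\frac1N\sum_{m<N}G^n_m\ge\gamma_* .$$
For $U_N\le t<U_{N+1}$ we have $C^n(t)\ge\sum_{m<N}G^n_m/U_{N+1}$. Lemma 2 now gives $\liminf_n\liminf_tC^n(t)\ge\gamma_*/\tau=c_*$. ∎

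## 5. Proof of (ii)

Replace the table by its $L$-fold repetition. The closed path is now a single fluid cycle $(x,b)$, and $c=G(x,b)/\tau$.

**Contraction.** For stage $i$, with $k=p(i)$ and $e_k$ the $k$th unit vector, put
$$\beta_i(y)=\frac{r_iy_k}{\mu_k-\lambda_k},\qquad \Lambda_iy=y+\beta_i(y)(\lambda-\mu_ke_k),\qquad F_i(y)=\Lambda_iy+s_i\lambda .$$
Thus $F_i$ describes a fluid stage that works for time $\beta_i(y)$, reducing its queue by the fraction $r_i$. The affine map $F=F_I\circ\dots\circ F_1$ fixes $x$. Its linear part is $\Lambda=\Lambda_I\cdots\Lambda_1$.

Each $\Lambda_i$ is a nonnegative matrix, and
$$W(\Lambda_iy)=W(y)-(1-\rho)\beta_i(y).$$
Since the cycle is closed, each queue $k$ has a stage with $p(i)=k$ and $r_i>0$. When $\Lambda_1,\Lambda_2,\dots$ are applied to $e_k$, coordinate $k$ stays at least $1$ until the first such stage, where $W$ strictly drops. Hence
$$\theta:=\max_kW(\Lambda e_k)/W(e_k)<1 .$$
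In the norm $\|y\|=\sum_k|y_k|/\mu_k$, the triangle inequality gives
$$\|F(y)-F(y')\|\le\theta\|y-y'\|. \tag{7}$$

**Stationarity.** Under the binomial-exhaustive policy, $(X_m)$ is a Markov chain on $n^{-1}\mathbb Z_+^K$. A visit to queue $k$ consists of a binomial number of independent $M/G/1$ busy periods, each of unscaled mean $1/(\mu_k-\lambda_k)$. So stage $i$, started at $y$, ends in a state with mean $F_i(y)$. Therefore
$$\mathbb E[W(X_{m+1})\mid X_m]=W(F(X_m))\le\theta W(X_m)+W(F(0)). \tag{8}$$

Every state leads to $0$ in one step with positive probability: let no customer arrive, and let every binomial with $r_i>0$ take its largest value. The sublevel sets of $W$ in the state space are finite. By (8) and Foster's criterion, $0$ is reached almost surely from every state and is positive recurrent. So the stationary law is unique. Iterating (8) and using Fatou's lemma bounds its mean workload by $W(F(0))/(1-\theta)$.

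Let a stationary cycle have starting state $X$, end state $X'$, length $T$, cost $\Psi^n$ and error $\Delta$. The system regenerates whenever a cycle starts at $0$, so averages over cycles converge almost surely to stationary means. Lemma 2 therefore gives $\mathbb E\Delta\le\delta_n$ for large $n$. Taking expectations in (3) gives $\mathbb ET=\tau+O(\delta_n)$. Hence
$$\lim_{t\to\infty}C^n(t)=\frac{\mathbb E\Psi^n}{\mathbb ET}=\frac{\mathbb E\Psi^n}{\tau+O(\delta_n)}\quad\text{a.s.} \tag{9}$$

**Concentration.** In the stationary cycle, let stage $i$ have starting state $X^{(i)}$, binomial variable $J_i$ and working time $b^n_i$. With $k=p(i)$, put $\xi_i=J_i/n-r_iX^{(i)}_k$. Then
$$\mathbb E\xi_i^2\le\mathbb EX^{(i)}_k/n\to0,$$
since the means are bounded in $n$. So $\zeta=\Delta+\sum_i|\xi_i|$ satisfies $\mathbb E\zeta\to0$.

Visit $i$ lowers $Q_k$ by $J_i/n$, which by (1) equals $(\mu_k-\lambda_k)b^n_i+O(\Delta)$. Consequently
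$$b_i^n=\beta_i(X^{(i)})+O(\zeta),\qquad X^{(i+1)}=F_i(X^{(i)})+O(\zeta), \tag{10}$$
where $X^{(1)}=X$ and $X^{(I+1)}=X'$. Together with (7), this gives
$$\|X'-x\|\le\theta\|X-x\|+O(\zeta).$$
Since $X$ and $X'$ have the same law and a finite mean,
$$(1-\theta)\,\mathbb E\|X-x\|\le O(\mathbb E\zeta)\to0 .$$

By (10), $(X,b^n,\Delta)\to(x,b,0)$ in probability. Lemma 1 then gives $\Psi^n\to G(x,b)$ in probability. Uniform integrability gives $\mathbb E\Psi^n\to G(x,b)=c\tau$, and (9) completes the proof. ∎

## 6. Two remarks on the statement

**The constant $c_*$.** In [1, §4], $c_*$ is the infimum of the long-run average cost over fluid feedback controls whose trajectories converge to periodic ones. Such a trajectory has the same average cost as its periodic limit, because $\psi$ is uniformly continuous on bounded sets. Conversely, by (7), every closed path attracts all trajectories of its own feedback rule $(\beta_i)$. So the two definitions agree.

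**Some hypothesis is needed in (i).** Take two queues and the table $(1,2)$. Let $\lambda_1=\lambda_2=1$, let all service times equal $1/3$, and let $V_1^n=V_2^n=n/2$. Take $\psi(x)=x_1$, which is nonnegative, nondecreasing and continuous, as [1] requires.

A closed path of $N$ cycles lasts $3N$. Queue 1 rises at rate $1$ on $N$ intervals of total length $2N$. It falls at rate $2$ on $N$ intervals of total length $N$. By Cauchy–Schwarz, the area under it is at least $2N+N$, with equality for exhaustive service. So $c_*=1$, and it is attained. The uniform integrability hypothesis holds by [1, Theorem 2(ii)], which covers linear costs with deterministic service and switchover times. That result is used only for this example.

Now serve queue 1 exhaustively, serve at most one customer per visit to queue 2, and never wait. This control is admissible in [1]. For large $n$, queue 2 tends to infinity. Queue 1 is then eventually an exhaustive $M/D/1$ queue with repeated vacations of unscaled length $v=n+1/3$. Its long-run mean length is that of the ordinary $M/D/1$ queue plus $\lambda_1v/2$ [7]. Hence
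$$\lim_{n\to\infty}\lim_{t\to\infty}C^n(t)=\tfrac12<c_* .$$
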